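\documentclass[twocolumn,aps,prl,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb,mathtools}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\begin{document}

\title{Nonperturbative Langevin Theory of Lasers with Memory:\\
A Sharp Coherence Bound and the Linewidth across Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Coherent feedback of strength $f$ and delay $T$ narrows the line of a laser. Linearized theory gives a factor $(1+\kappa)^2$ well above threshold, with $\kappa=fT$. Recent simulations of a non-Markovian phase-space Langevin equation suggest a law $(1+\kappa)^p$ in which $p$ exceeds $2$ just above threshold. Here we analyze that equation without linearizing it, for a general distribution of delays. By twisting the phase of the field through an imaginary angle, we prove an explicit exponential bound on the first-order coherence. It holds at finite noise and for any feedback phase, allows for mode hopping, and extends to laser arrays. Its rate, a Schawlow--Townes linewidth divided by $(1+\kappa)^2$, is asymptotically attained. For in-phase feedback we then prove that the spectrum approaches a one-parameter scaling form as the noise and the distance to threshold go to zero, uniformly in their ratio. In this limit the narrowing exponent is exactly $3/2$ at threshold. The enhanced narrowing exists, but it is a crossover and not a new power law: it can improve on $(1+\kappa)^2$ by a factor approaching at least $4/3$, and never by a factor $2$.
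\end{abstract}

\maketitle

\emph{Introduction.---}Spontaneous emission randomizes the phase of a laser and sets its linewidth \cite{ST}. Returning part of the output to the cavity slows this process \cite{LK}. When fluctuations are linearized about a lasing solution, the linewidth drops by $(1+\kappa)^2$, where $\kappa$ is the feedback rate times the delay \cite{Agrawal,KH,Goldobin}, and large reductions of this kind have been measured \cite{Brunner}. Linearization fails near threshold, where the amplitude fluctuates strongly. It also misses hopping between external-cavity modes, which has been studied in phase-only models \cite{DHuys,Pimenova}.

Phase-space methods give access to these regimes. Cuenca-Lar\`as, Li, Navarrete-Benlloch, and de Valc\'arcel \cite{Source} showed that, in a normally ordered representation, a vacuum environment with particle-conserving coupling contributes a memory term and no noise. (See Ref.~\cite{TWA} for a later semiclassical method for general couplings.) For a laser with one delay line, they obtained a narrowing $(1+\kappa)^p$ with $p\approx1$ below threshold and $p=2$ above it by linearization. In between they fitted $p$ to simulations and found a window with $p>2$. This leaves open what causes the enhancement, and whether feedback can beat the quadratic law by an unlimited amount.

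Two older lines of work are relevant. The threshold spectrum without feedback was found by Risken \cite{Risken} and by Hempstead and Lax \cite{HL}. Noisy delay equations near an instability have been reduced to equations without delay, formally by Geffert \emph{et al.} \cite{Geffert}, who found the rescaling of time and noise by $1+\kappa$ used below, and rigorously on finite intervals of the slow time by Lingala and Namachchivaya \cite{Lingala}. Such reductions do not control a linewidth, which depends on the steady state at arbitrarily long time separations.

In this work we supply that control. We prove (i) a sharp, nonasymptotic bound on the coherence of a laser with memory, (ii) a single linewidth formula valid below, at, and above threshold, and (iii) upper and lower limits on the enhanced narrowing. We take the Langevin model of Ref.~\cite{Source} as given and strengthen its linewidth predictions. No simulations are used. The proofs are in the supplemental material.

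\emph{Stochastic equation for a generic feedback loop.---}We measure time in units of the inverse cavity decay rate $\gamma^{-1}$, and $|z|^2$ in units of the saturation photon number. The $P$-representation amplitude of a class-A laser then obeys \cite{Source,GZ}
\begin{equation}
\dot z=\left[G(|z|^2)-f\right]z+\int_0^\infty\! k(d\tau)\,z(t-\tau)+g\eta(t),\label{model}
\end{equation}
with $z(t)=0$ for $t\le0$. Here $G(I)=-1+C/(1+I)$ is the net gain, $C>0$ the pump, $g>0$ the noise strength, and $\eta$ a circular complex white noise with $\overline{\eta(t)\eta^*(t')}=\delta(t-t')$.

The complex measure $k$ describes the returning light. We write $m\coloneqq|k|$ and assume $\int m(d\tau)\le f$. The memory kernel $K(\tau)=2f\delta(\tau)-k(\tau)-k^*(-\tau)$ then has a nonnegative Fourier transform, as a bosonic environment requires. Reference~\cite{Source} considers $k(\tau)=f\ee^{\ii\phi}\delta(\tau-T)$ and sets $\phi=0$ for the laser. Equation~(\ref{model}) also covers lossy loops, multiple round trips, and filtered feedback. We define
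\begin{equation}
\kappa\coloneqq\int_0^\infty\tau\,m(d\tau),\qquad N\coloneqq1+\kappa .
\end{equation}
The steady-state value of $\overline{z(t)z^*(t+\tau)}$ is denoted by $\Gamma(\tau)$, and the spectrum is $S(\omega)=\int\frac{d\tau}{2\pi}\ee^{-\ii\omega\tau}\Gamma(\tau)$.

\emph{The coherence bound.---}Let $n$ be the rate-equation intensity, that is, the positive root of $2nG(n)+g^2=0$. Set
\begin{equation}
r\coloneqq1-\frac{C}{(1+n)^2},\qquad
\Lambda_*\coloneqq\frac{g^2}{2n(1+\kappa)^2}.\label{Lstar}
\end{equation}
We define the memory time $T\ge0$ by $\kappa\cosh(\Lambda_*T)=\int\tau\cosh(\Lambda_*\tau)\,m(d\tau)$, with $T=0$ if $\kappa=0$. For one loop $T$ is the delay, and it never exceeds the longest delay. The number
\begin{equation}
s\coloneqq\Lambda_*\left(T+N/r\right)
\end{equation}
compares the memory and intensity-relaxation times with the coherence time.

\textbf{Result 1.} \emph{If $s<1$, then for all $t,\tau\ge0$,}
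\begin{equation}
\left|\overline{z(t)z^*(t+\tau)}\right|\le\frac{3\ee^{4s}\,n}{1-s^2}\,
\ee^{-\frac12(1-s^2)\Lambda_*\tau}.\label{bound}
\end{equation}

Hence $S(\omega)$ is analytic for $|\mathrm{Im}\,\omega|<(1-s^2)\Lambda_*/2$. Neither the central resonance nor any side mode can contain a Lorentzian component narrower than $(1-s^2)\Lambda_*$. We do not assume that the field stays near one lasing solution. The hypothesis is mild: $s\le1/N+T/N^2$ for every pump and noise strength, so $s\to0$ for strong feedback at fixed delay. In particular, for fixed $C$, $g$, and $T$, the decay rate of the coherence cannot fall faster than $(1+\kappa)^{-2}$.

As an example, take the values $g=10^{-2}$ and $T=10$ of Ref.~\cite{Source}, with $C=1.02$, near the maximum of the fitted exponent. Then $n\approx0.0223$, $r\approx0.0240$, and $s<0.12$ for all $\kappa$. The width $(1-s^2)\Lambda_*$ is at least $88\%$ of the linearized value $g^2/[2(C-1)(1+\kappa)^2]$, whatever the feedback strength.

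The proof adapts to stochastic trajectories the complex rotation that McBryan and Spencer \cite{MS} introduced for equilibrium spin systems. A phase twist at an imaginary rate of size $c$ extracts a factor $\ee^{-c\tau}$ from the correlator. It costs roughly $\exp(c^2N^2n\tau/g^2)$, because the light stored in the loop must be twisted too. The best choice is $c=\Lambda_*$.

The bound is unchanged by an intensity-dependent frequency shift. It also holds for $M$ identical lasers with independent noises, coupled by kernels $k_{jl}$ with $\sum_l|k_{jl}|\le m$ and $\sum_j|k_{jl}|\le m$. One replaces $\Lambda_*$ by $\Lambda_*/M$ throughout, and Eq.~(\ref{bound}) then applies to every $\overline{z_j(t)z_l^*(t+\tau)}$. The bound relies on the additive noise of Eq.~(\ref{model}), so it does not restrict lasers with engineered nonclassical gain \cite{Baker,Somech}.

\emph{The linewidth across threshold.---}We now consider lossless in-phase feedback: $k=m$ and $\int m(d\tau)=f$, with $\int\ee^{\mu\tau}m(d\tau)<\infty$ for some $\mu>0$. The laser model presupposes weak saturation, so we study small values of
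\begin{equation}
\delta\coloneqq|C-1|+g,
\end{equation}
with no restriction on the ratio $(C-1)/g$. Our reference is the standard threshold model \cite{Risken,HL},
\begin{equation}
\dot b=(a-|b|^2)\,b+2\eta .\label{ref}
\end{equation}
Let $\mathcal S_a$ be its spectrum and $w(a)$ the half width of $\mathcal S_a$ at half maximum.

\textbf{Result 2.} \emph{Fix the loop and set $a=2(C-1)\sqrt{1+\kappa}/g$. As $\delta\to0$, uniformly in $a\in\mathbb R$,}
\begin{equation}
\sup_\omega\frac{\left|S(\omega)-N\mathcal S_a(2N^{3/2}\omega/g)\right|}{N\mathcal S_a(0)}\to0.\label{spec}
\end{equation}
\emph{With $\gamma$ restored, the full width at half maximum is}
\begin{equation}
\Lambda=\frac{\gamma g\,[1+o(1)]}{(1+\kappa)^{3/2}}\;
w\!\left(\frac{2(C-1)\sqrt{1+\kappa}}{g}\right).\label{law}
\end{equation}

The loop enters only through $\kappa$. It slows the dynamics, and it also shrinks the threshold region by $\sqrt{1+\kappa}$. At fixed pump, stronger feedback therefore moves the laser out of that region.

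\emph{Origin and size of the enhanced narrowing.---}The function $w$ is usually evaluated numerically. The following analytic bounds are enough for our purpose.

\textbf{Result 3.} \emph{One has $w(a)\sim|a|$ as $a\to-\infty$, $w(a)\sim1/a$ as $a\to+\infty$, and}
\begin{equation}
1<\max(a,1)\,w(a)<2\qquad(a\ge0).\label{wb}
\end{equation}
\emph{Moreover, $aw(a)\ge1+2/(3a^2)$ for $a\ge2$, and $2w(2)\ge4/3$.}

The two tails of Eq.~(\ref{law}) give the linearized widths $2\gamma(1-C)/N$ and $\gamma g^2/[2(C-1)N^2]$. Between them, put $a_0\coloneqq2(C-1)/g$ and define the exponent by $\Lambda(0)/\Lambda(\kappa)=(1+\kappa)^p$. In the limit $\delta\to0$ at fixed $a_0$,
\begin{equation}
(1+\kappa)^p=(1+\kappa)^{3/2}\,\frac{w(a_0)}{w(a)},\qquad a=a_0\sqrt{1+\kappa}.
\end{equation}
This has three consequences. Limits of large $\kappa$ are taken after $\delta\to0$.

(i) At threshold $p=3/2$ for every $\kappa>0$. As $\kappa\to\infty$, $p$ tends to $1$ for every $a_0<0$ and to $2$ for every $a_0>0$.

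(ii) Above threshold the gain over the quadratic law is
\begin{equation}
(1+\kappa)^{p-2}=\frac{a_0w(a_0)}{a\,w(a)}<\frac{2\min(a_0,1)}{\min(a,1)}\le2 .\label{excess}
\end{equation}
Thus $p<2+\ln2/\ln(1+\kappa)$.

(iii) As $\kappa\to\infty$ this gain tends to $a_0w(a_0)$, which exceeds $1$ whenever $C-1\ge g/2$ and is at least $4/3$ at $C=1+g$. For these pumps, $p>2$ at all sufficiently large $\kappa$.

The enhancement thus comes from the feedback-free width used for normalization. Just above threshold that width exceeds its linearized value, and feedback removes the excess. The maximum reported in Ref.~\cite{Source}, at $C-1\approx0.015$--$0.02$, corresponds to $a_0\approx3$--$4$ and lies in the range covered by (iii). Equation~(\ref{law}) predicts that its position is proportional to $g$. It also predicts that data for different pumps, noises, and loops collapse when $\Lambda(1+\kappa)^{3/2}/\gamma g$ is plotted against $a$.

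\emph{Conclusions.---}We have shown that the $(1+\kappa)^2$ law, so far obtained by linearization, is a limit obeyed by the full nonlinear and non-Markovian Langevin equation. The rate in Eq.~(\ref{bound}) is attained for in-phase feedback when $g\ll C-1\ll1$. The same bound gives the long-time control needed to derive the spectrum across threshold, which replaces a fitted exponent by a scaling function. Two questions remain open. Result 1 is not tight at or below threshold, and Result 2 comes without a convergence rate or uniformity in $\kappa$.

\onecolumngrid
\newpage
\begin{center}\Large\textbf{Supplemental material}\end{center}

Section~\ref{S1} bounds the moments of the intensity. Section~\ref{S2} proves Result 1, Section~\ref{S3} proves Result 3, and Section~\ref{S4} uses both to prove Result 2. We write $\E$ for the stochastic average, $\|X\|_j=(\E|X|^j)^{1/j}$, and $\eta\,dt=dW$, where $W$ is a complex Wiener process with $\E|dW|^2=dt$. We also set $\varepsilon=C-1$, $F(z)=G(|z|^2)z$, and $z_\tau=z(t-\tau)$. Lyapunov functionals and comparison arguments of the kind used below are standard for delay equations \cite{Hale}.

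\section{Exponential moments of the intensity}\label{S1}

The function $IG(I)$ is concave, with slope $-r<0$ at $I=n$. It lies below its tangent there, so
\begin{equation}
2IG(I)+g^2\le2r(n-I),\qquad\text{and in particular}\quad g^2\le2rn .\label{tangent}
\end{equation}
Since $r<1$, this gives $s\le1/N+T/N^2$, as stated in the main text.

We need a slight extension of Eq.~(\ref{model}), in which $k$ is replaced by a deterministic time-dependent kernel $k_t$ with $|k_t|\le m'$. The measure $m'$ has a finite first moment and total mass $f'\le f+\chi$, where $\chi\ge0$. For $V=\ee^{BI}$, with $I=|z|^2$ and $B>0$, define
\begin{equation}
\mathcal AV\coloneqq BV\left[g^2+I\left(2G(I)+2\chi+g^2B\right)\right].
\end{equation}

\textbf{Lemma.} \emph{If $\mathcal AV\le\alpha(V_0-V)$ for all $I\ge0$, with $\alpha>0$, then $\E V(z(t))\le V_0$ for all $t$.}

\emph{Proof.} $V$ is convex in $z$ and increases with $|z|$. Hence $\nabla V(z)\cdot(\zeta z_\tau-z)\le V(z_\tau)-V(z)$ for any complex $|\zeta|\le1$. By It\^o's formula the drift of $V$ is at most
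\[
\mathcal AV+\int m'(d\tau)\,[V(z_\tau)-V(z)].
\]
The positive functional $V+\int m'(d\tau)\int_{t-\tau}^tV\,dt'$ therefore has a drift bounded above. By stopping and Fatou's lemma, $\varphi(t)=\E V(z(t))$ is locally bounded. The same argument applied to $\ee^{(\alpha+f')t}V$ gives
\[
\ee^{(\alpha+f')t}\varphi(t)\le1+\int_0^tdt'\,\ee^{(\alpha+f')t'}\Big[\alpha V_0+\int m'(d\tau)\varphi(t'-\tau)\Big].
\]
The supremum $\varphi^*$ of $\varphi$ up to any finite time thus obeys $\varphi^*\le\max\{1,(\alpha V_0+f'\varphi^*)/(\alpha+f')\}$. The hypothesis at $I=0$ gives $V_0>1$, so $\varphi^*\le V_0$. $\square$

Take $B=\nu/n$ with $d\coloneqq1-\chi/r-\nu>0$, and put $V_0=\ee^{\nu/d}$. By Eq.~(\ref{tangent}),
$\mathcal AV\le2r\nu V(1-d\,I/n)=2rd\,V\ln(V_0/V)\le2rd\,(V_0-V)$. Therefore
\begin{equation}
\E\,\ee^{\nu|z(t)|^2/n}\le\exp\frac{\nu}{1-\chi/r-\nu}\qquad\text{for all }t.\label{mom}
\end{equation}
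For Eq.~(\ref{model}) itself, $\chi=0$.

\section{Imaginary phase twist:\\ proof of the coherence bound}\label{S2}

Put $c=\Lambda_*$, $s_1=cT$, and $s_2=cN/r$, so that $s=s_1+s_2<1$. Define
\[
\sigma\coloneqq c+\int\sinh(c\tau)\,m(d\tau),\qquad\chi\coloneqq\int[\cosh(c\tau)-1]\,m(d\tau).
\]
Under the probability measure $\tau m(d\tau)/\kappa$, the mean of $\cosh c\tau$ is $\cosh s_1$. The mean of $\sinh c\tau$ is then at most $\sinh s_1$, because $\sqrt{X^2-1}$ is concave. For $y>0$ we have $\sinh y\le y(2+\cosh y)/3$ and $\cosh y-1\le(y/2)\sinh y$. For $s_1\le1$ we have $\cosh s_1\le1+0.544s_1^2$ and $\sinh s_1\le1.18s_1$. Together these give
\begin{equation}
\sigma^2\le c^2N^2(1+0.4s_1^2),\qquad\sigma\le1.19\,cN,\qquad\chi/r\le0.59\,s_1s_2\le0.15 .\label{const}
\end{equation}
These bounds are immediate if $\kappa=0$.

\subsection{The twist}

Fix $0\le t_0<t_1$. Let $X=z(t_1)z^*(t_0)$, $h(t)=\max(t-t_0,0)$, and $\Delta=h(t)-h(t-\tau)\in[0,\tau]$. For real $\vartheta$, the process $\ee^{\ii\vartheta h}z$ obeys Eq.~(\ref{model}) with a rotated noise, which has the same law, and with an extra drift for $t>t_0$. As a functional of the path, that drift is
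\[
v_\vartheta=\ii\vartheta z+\int k(d\tau)\left(\ee^{\ii\vartheta\Delta}-1\right)z_\tau .
\]
Let $1_L$ indicate that $|z|<L$ up to time $t_1$. The twist leaves this event unchanged and multiplies $X$ by $\ee^{\ii\vartheta(t_1-t_0)}$. Girsanov's theorem \cite{KS}, applied up to the time at which $|z|$ reaches $L$, gives
\begin{equation}
\ee^{\ii\vartheta(t_1-t_0)}\,\E[X1_L]=\E[X1_LZ_\vartheta],\qquad
Z_\vartheta=\exp\int_{t_0}^{t_1}\left[\frac{\bar v_\vartheta\,dW+v_\vartheta\,dW^*}{g}-\frac{\bar v_\vartheta v_\vartheta}{g^2}\,dt\right],\label{girs}
\end{equation}
where $\bar v_\vartheta\coloneqq(v_{\vartheta^*})^*$. Both $v_\vartheta$ and $\bar v_\vartheta$ are entire in $\vartheta$. Before $|z|$ reaches $L$ they are bounded, uniformly on compact sets of $\vartheta$, since $\Delta\le t_1-t_0$. The stopped $Z_\vartheta$ therefore has locally bounded moments of every order. Both sides of the identity are thus entire, and it holds at $\vartheta=-\ii c$.

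At that point $v_\vartheta=v_++v_-$ and $\bar v_\vartheta=(v_+-v_-)^*$, where
\[
v_+=\int k(d\tau)\,[\cosh(c\Delta)-1]\,z_\tau,\qquad v_-=cz+\int k(d\tau)\sinh(c\Delta)\,z_\tau .
\]
Taking the real part of the exponent, we find
\[
|Z_{-\ii c}|=\ee^{J(t_1)}\exp\int_{t_0}^{t_1}\left[\frac{2\,\mathrm{Re}(v_+^*dW)}{g}-\frac{|v_+|^2}{g^2}dt\right],\qquad
J(t)\coloneqq\frac1{g^2}\int_{t_0}^t|v_-|^2dt' .
\]
The second factor is the Girsanov density for the drift $v_+$. Let $\E'$ refer to Eq.~(\ref{model}) with this drift added, that is, with kernel $k_t=\cosh(c\Delta)\,k$. It agrees with $\E$ up to time $t_0$. Letting $L\to\infty$ and using H\"older's inequality,
\begin{equation}
|\E X|\le\ee^{-c(t_1-t_0)}\,\E'\big[|X|\ee^{J(t_1)}\big]
\le\ee^{-c(t_1-t_0)}\big(\E'|X|^{q'}\big)^{1/q'}\big(\E'\ee^{qJ(t_1)}\big)^{1/q},\label{holder}
\end{equation}
where we choose $q=2/(1+s^2)$ and $q'=2/(1-s^2)$.

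\subsection{The cost of the twist}

By the Cauchy--Schwarz inequality, $|v_-|^2\le\sigma\left[c|z|^2+\int m(d\tau)\sinh(c\tau)|z_\tau|^2\right]$. Introduce
\[
U(t)=\beta|z(t)|^2+\int m(d\tau)\Big[\beta\cosh c\tau+\frac{q\sigma}{g^2}\sinh c\tau\Big]\int_{t-\tau}^t|z|^2dt',\qquad
\beta\coloneqq\frac{c^2N^2}{g^2r}=\frac{c}{2nr}.
\]
We apply It\^o's formula to $U+qJ$ under $\E'$ and use $2|z||z_\tau|\le|z|^2+|z_\tau|^2$. All delayed intensities cancel. With $I=|z(t)|^2$, the drift plus half the rate of quadratic variation is at most
\begin{equation}
\beta\left[2IG(I)+g^2\right]+\Big[2\beta\chi+\frac{q\sigma^2}{g^2}+\beta^2g^2\Big]I
\le2\beta r(n-I)+\beta rI\Big[\frac{2\chi}{r}+\frac{q\sigma^2}{c^2N^2}+s_2^2\Big].\label{drift}
\end{equation}
By Eq.~(\ref{const}) and $q\ge1$, the last bracket is at most $1.18s_1s_2+q(1+0.4s_1^2)+s_2^2\le q(1+s^2)=2$. The right side is therefore at most $2\beta rn=c$. Hence $\exp(U+qJ-ct)$ is a positive supermartingale for $t\ge t_0$. Since $U\ge0$,
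\begin{equation}
\E'\ee^{qJ(t_1)}\le\ee^{c(t_1-t_0)}\,\E\,\ee^{U(t_0)}.\label{cost}
\end{equation}

Now $U(t_0)$ is a positive combination of intensities at times up to $t_0$. Because $n\beta N=s_2/2$ and $ncN^2/g^2=1/2$, its total weight $B$ satisfies
\[
nB\le n\beta N\cosh s_1+\frac{nq\sigma\kappa}{g^2}\sinh s_1\le0.78\,s_2+0.71\,qs_1\le0.8\,qs\le0.8 .
\]
Jensen's inequality and Eq.~(\ref{mom}), with $\chi=0$ and $\nu=0.8qs$, give $\E\,\ee^{U(t_0)}\le\ee^{4qs}$.

For the remaining factor we use Eq.~(\ref{mom}) with $m'=\cosh(c\tau)m$, $\chi/r\le0.15$, and $\nu=0.425$. It gives $\E'\ee^{\nu|z|^2/n}\le\ee$. Since $\xi^{q'}\le(q'/\ee\nu)^{q'}\ee^{\nu\xi}$ for $\xi\ge0$, and $q'\ge2$,
\[
\big(\E'|X|^{q'}\big)^{1/q'}\le\sup_t\big(\E'|z(t)|^{2q'}\big)^{1/q'}\le\frac{nq'}{0.425\sqrt\ee}\le\frac{3n}{1-s^2}.
\]
Inserting these estimates and Eq.~(\ref{cost}) in Eq.~(\ref{holder}), with $1-1/q=(1-s^2)/2$, proves Eq.~(\ref{bound}).

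\subsection{Frequency shifts and arrays}

A term $\ii\Omega(|z|^2)z$, with $\Omega$ real and smooth, commutes with the twist and drops out of $d|z|^2$. It changes no step above.

For $M$ lasers, twist all amplitudes by the same phase and sum $J$ and $U$ over the lasers. Take $c=g^2/(2MnN^2)$ and $\beta=c^2N^2/(g^2r)=c/(2Mnr)$. The row condition on $k_{jl}$ gives the Cauchy--Schwarz step. It also gives the Lemma, with $\varphi^*$ maximized over the lasers. The column condition ensures that the delayed intensities contribute a nonpositive sum. Equation~(\ref{drift}) then sums to at most $2M\beta rn=c$. The total weight of $U$ obeys the same bound, because $Mn\beta N=s_2/2$ and $MncN^2/g^2=1/2$.

\section{Bounds on the scaling function}\label{S3}

The diffusion (\ref{ref}) is reversible. In its steady state the phase is uniform and $I=|b|^2$ has a density proportional to $\ee^{-(I-a)^2/4}$ on $I\ge0$. We denote this average by $\langle\cdot\rangle$. The Dirichlet form is $\langle|\nabla\psi|^2\rangle$. By the spectral theorem, the correlator and the spectrum are
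\begin{equation}
\Gamma_a(t)=\langle I\rangle\int\ee^{-\lambda|t|}\,\Pi(d\lambda),\qquad
\mathcal S_a(\omega)=\frac{\langle I\rangle}{\pi}\int\frac{\lambda\,\Pi(d\lambda)}{\lambda^2+\omega^2},
\end{equation}
where $\Pi$ is a probability measure with mean $\langle|\nabla b|^2\rangle/\langle I\rangle=2/\langle I\rangle$.

Let $\lambda_0$ be the bottom of the support of $\Pi$. At $\omega=\lambda_0$ each Lorentzian retains at least half its peak value. Also, $\lambda/(\lambda^2+\omega^2)\le1/(2\omega)$. These two facts and Jensen's inequality give
\begin{equation}
\lambda_0\le w(a)\le\Big[\int\lambda^{-1}\Pi(d\lambda)\Big]^{-1}\le\frac2{\langle I\rangle}.\label{sandwich}
\end{equation}
The mean $\langle I\rangle$ exceeds $a$, increases with $a$, and equals $2/\sqrt\pi>1$ at $a=0$. This proves the upper bound in Eq.~(\ref{wb}).

For the lower bounds we use Barta's method \cite{Barta}. Only functions $\psi=u(\rho)\ee^{\ii\theta}$ contribute to $\Pi$, where $b=\rho\ee^{\ii\theta}$. It suffices to take them smooth and compactly supported, so that $u(0)=0$. For a real function $v(I)$, expand $\langle|\partial_\rho u-vu/\rho|^2\rangle\ge0$ and integrate by parts in $I$. The result is
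\[
\langle|\nabla\psi|^2\rangle\ge\Big\langle\Big[\frac{1-v^2}{I}-2v'+(I-a)v\Big]|u|^2\Big\rangle .
\]
For $v=1/(1+\mu I)$ with $\mu>0$, the bracket equals $\mu^{-1}-(a+\mu^{-1}-\mu)v+3\mu v^2$. Minimizing this quadratic in $v$ gives
\begin{equation}
\lambda_0\ge L(a,\mu)\coloneqq\frac{12-(a+\mu^{-1}-\mu)^2}{12\mu}\qquad\text{for every }\mu>0.
\end{equation}
We make three choices of $\mu$.

(a) For $\mu=3/4$, $L=[12-(a+7/12)^2]/9$, which exceeds $1$ on $0\le a\le1$. On $1\le a\le2$ the function $aL$ is concave and exceeds $1$ at both ends.

(b) For $a\ge2$, write $a=\mu+\mu^{-1}$ with $y=\mu^{-2}\le1$. Then $aL=1+y(2-y)/3$, which equals $4/3$ at $a=2$. Moreover, $a^2(aL-1)=(2-y)(1+y)^2/3\ge2/3$.

(c) For $\mu-\mu^{-1}=a$ we get $\lambda_0\ge(\sqrt{a^2+4}-a)/2$, valid for all $a$.

Choices (a) and (b) prove the remaining inequalities of Result 3. It remains to treat the tails.

As $a\to-\infty$, we have $|a|\langle I\rangle\to2$, while (c) gives $\lambda_0\ge|a|$. Equation~(\ref{sandwich}) yields $w\sim|a|$.

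As $a\to+\infty$, $I/a\to1$ in mean. Fix a smooth function $0\le\phi_1\le1$ that vanishes on $[0,1/4]$ and equals $1$ on $[1/2,\infty)$, and take $\psi=\phi_1(I/a)\,b/|b|$. Then $|\langle b\psi^*\rangle|^2\sim a$ and $\langle|\nabla\psi|^2\rangle\sim1/a$. By the Cauchy--Schwarz inequality,
\[
\int\lambda^{-1}\Pi(d\lambda)\ge\frac{|\langle b\psi^*\rangle|^2}{\langle I\rangle\langle|\nabla\psi|^2\rangle}=a\,[1-o(1)].
\]
Since $\lambda_0>1/a$, it follows that $w\sim1/a$ and that $a\lambda\to1$ in $\Pi$-probability. This completes Result 3, and also shows that
\begin{equation}
\Gamma_a(at)/\langle I\rangle\to\ee^{-|t|},\qquad\Gamma_a(at)/\langle I\rangle\le\ee^{-|t|}\qquad(a\to+\infty).\label{reftail}
\end{equation}

\section{The spectrum across threshold}\label{S4}

Here $k=m$ has mass $f$ and an exponential moment, and $\delta$ is small. The symbol $\lesssim$ allows constants that depend only on $m$ and on the order of the norm, and $\asymp$ denotes such bounds in both directions. By a steady state we mean any limit point of the time-averaged laws of the trajectory started from vacuum. Equation~(\ref{mom}) makes these laws tight, so a steady state exists and inherits Eqs.~(\ref{mom}) and (\ref{bound}). The proof applies to every such state. In particular, $\|z\|_j\lesssim\sqrt n$, and $n\lesssim\delta$.

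The reference spectrum in Eq.~(\ref{spec}) is the transform of
\[
\Gamma_{\rm ref}(\tau)=\ell\,\Gamma_a(\ell\tau/N),\qquad\ell\coloneqq g/(2\sqrt N).
\]
To prove uniformity in $a$, it suffices to consider sequences with $\delta\to0$ along which $a$ has a limit in $[-\infty,+\infty]$. We show that, after a common rescaling, $\Gamma$ and $\Gamma_{\rm ref}$ converge pointwise to the same function under an integrable envelope. Dominated convergence then gives Eq.~(\ref{spec}). The limiting spectrum is continuous, even, and strictly decreasing in $|\omega|$. All half-maximum points of $S$ therefore converge to those of the limit, which gives Eq.~(\ref{law}).

\subsection{Envelopes and the slow amplitude}

Suppose first that $\varepsilon\ge-g/2$. Then $n\ge g/2\ge-\varepsilon$ and $n\asymp\delta$. Also $s_1\to0$, and
\[
s_2\le\frac{g^2}{2nr}=\frac{(1+n)(n-\varepsilon)}{2n+n^2-\varepsilon}\le\frac23+o(1).
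\]
Result 1 gives, with a constant $c_0>0$,
\begin{equation}
|\Gamma(\tau)|\lesssim\delta\,\ee^{-c_0g^2|\tau|/\delta}.\label{env1}
\end{equation}

Suppose next that $\varepsilon<-g/2$, so that $|\varepsilon|\asymp\delta$ and $n\lesssim g^2/\delta$. Let $z'$ start from vacuum at time $t_0$ and share the later noise of $z$. It has zero mean and is independent of $z(t_0)$. The Jacobian of $F$ is symmetric, with eigenvalues $G$ and $G+2IG'$, both at most $\varepsilon$. Hence $H=\E|z-z'|^2$ obeys
\[
\dot H\le2\varepsilon H+\int m(d\tau)\,[H(t-\tau)-H(t)].
\]
For small $\delta$, $\ee^{-|\varepsilon|(t-t_0)/N}$ is a supersolution of this inequality. Since $H\lesssim n$ for $t\le t_0$, comparison and the Cauchy--Schwarz inequality give
\begin{equation}
|\Gamma(\tau)|\lesssim(g^2/\delta)\,\ee^{-c_0\delta|\tau|}.\label{env2}
\end{equation}

Now define the slow amplitude
\begin{equation}
x(t)\coloneqq\frac1N\Big[z(t)+\int m(d\tau)\int_{t-\tau}^tz\,dt'\Big],\qquad\text{for which}\qquad N\,dx=F(z)\,dt+g\,dW\label{slow}
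\end{equation}
holds exactly. Note that $x$ is a convex combination of present and past values of $z$. By variation of constants, $y\coloneqq z-x$ is the convolution of $F(z)\,dt+g\,dW$ with the function $R$ whose Laplace transform is
\[
\hat R(\lambda)=\frac1{\lambda+f-\int\ee^{-\lambda\tau}m(d\tau)}-\frac1{N\lambda}.
\]
A zero of the first denominator with $\mathrm{Re}\,\lambda\ge0$ obeys $|\lambda+f|\le f$, so it is $\lambda=0$. The derivative there is $N$, and the pole cancels. In a slightly larger half-plane the zeros are bounded, hence finite in number. Thus $\hat R$ is analytic and $O(1/(1+|\lambda|))$ on $\mathrm{Re}\,\lambda\ge-\mu_0$ for some $\mu_0>0$. By the Paley--Wiener theorem $\ee^{\mu_0t}R\in L^2$, so $R\in L^1\cap L^2$. The noise part of $y$ is Gaussian, and Young's inequality bounds the time-averaged moments of the other part. In the steady state,
\begin{equation}
\|y\|_j\lesssim g+\|F(z)\|_j\lesssim g+\delta\sqrt n .\label{ybound}
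\end{equation}

\subsection{Below and at threshold}

Let $a$ tend to a finite limit or to $-\infty$. In this subsection constants may also depend on an upper bound for $a$. Then $n\asymp g^2/\delta$ and $\|y\|_j\lesssim g$. Put $\xi(t)=x(Nt/\delta)\sqrt{N\delta}/g$. Equation~(\ref{slow}) becomes
\[
d\xi=\left[(\alpha-\alpha'|\xi|^2)\xi+\mathcal R\right]dt+dW,\qquad
\alpha=\lim\frac\varepsilon\delta,\quad\alpha'=\lim\frac{g^2}{N\delta^2},
\]
with a rescaled Wiener process. Either $\alpha'>0$ or $(\alpha,\alpha')=(-1,0)$. The remainder satisfies $\|\mathcal R\|_2\to0$, because
\[
\|F(z)-(\varepsilon-|x|^2)x\|_2\lesssim\delta g+\delta n^{3/2}=o(g\sqrt\delta).
\]

Let $\xi'$ solve the equation with $\mathcal R=0$, from the same initial value and with the same noise. Its drift has one-sided Lipschitz constant at most $1$, so $\|\xi(t)-\xi'(t)\|_2\le t\ee^t\|\mathcal R\|_2\to0$. The variables $\xi(0)$ have bounded moments of every order. Because $\xi$ is stationary, any limit of their laws is invariant for the limiting diffusion, and so equals its unique steady state. The correlator of $\xi$ therefore converges to the stationary correlator of that diffusion. Since $\|y\|_2=o(\sqrt n)$, the rescaled $\Gamma$ has the same limit.

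The reference process, rescaled in the same way, obeys the same equation with $\|\mathcal R\|_2\to0$. Hence $\Gamma_{\rm ref}$ has this limit too. The envelopes are Eqs.~(\ref{env1}) and (\ref{env2}) for $\Gamma$, and choice (c) of Section~\ref{S3} for $\Gamma_{\rm ref}$.

\subsection{Above threshold}

Let $a\to+\infty$, so that $g=o(\varepsilon)$ and $n\sim\varepsilon$. The coherence time, of order $\varepsilon/g^2$, is now much longer than the amplitude relaxation time $1/\varepsilon$. The preceding comparison is not enough, and we use steady-state identities. In this subsection $I=|x|^2$ and $D\coloneqq F(z)-F(x)$.

\emph{Large intensities.} Apply the Lemma with $B=1/g$ and $\chi=0$. Writing $|z|^2=\varepsilon+gu$, we have
\[
\mathcal AV+\delta V=\ee^{\varepsilon/g}\,\ee^u\Big[g+\delta+|z|^2\Big(1-\frac{2u}{1+|z|^2}\Big)\Big].
\]
For small $\delta$ the bracket is negative when $u\ge4$, and is $\lesssim\delta(1+|u|)$ otherwise. Hence $\E\,\ee^{(|z|^2-\varepsilon)/g}\lesssim1$. By convexity the same holds for $x$. Thus $Q\coloneqq(|z|^2-\varepsilon)_++(I-\varepsilon)_+$ has $\|Q\|_4\lesssim g$. We also have $|D|\lesssim(\varepsilon+Q)|y|$, and $\|y\|_4\lesssim\varepsilon$ by Eq.~(\ref{ybound}). Therefore
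\begin{equation}
\|D\|_2\lesssim\varepsilon\|y\|_2+\varepsilon g .\label{D}
\end{equation}

\emph{Steady-state identities.} Apply It\^o's formula to a function of $I$ whose derivative is $\phi(I)$. By Eq.~(\ref{slow}) and stationarity,
\begin{equation}
\E\Big[2\phi\,IG(I)+2\phi\,\mathrm{Re}(x^*D)+\frac{g^2}N(I\phi)'\Big]=0 .\label{id}
\end{equation}
We use three choices of $\phi$.

First take $\phi=G$. Since $|(IG)'|\lesssim\varepsilon+I$, we get $\|F(x)\|_2\lesssim g\sqrt\varepsilon+\|D\|_2$. With Eqs.~(\ref{ybound}) and (\ref{D}), this gives $\|y\|_2\lesssim g+\varepsilon\|y\|_2$. For small $\varepsilon$ we conclude that
\begin{equation}
\|y\|_2\lesssim g,\qquad\|D\|_2\lesssim\varepsilon g,\qquad\|F(z)\|_2\lesssim g\sqrt\varepsilon .\label{L2}
\end{equation}

Next take $\phi=1/(I+I_0)$ with $I_0=g^2/\varepsilon$. Then
\[
\E\Big[\frac{2IG(I)}{I+I_0}+\frac\varepsilon N\frac{I_0^2}{(I+I_0)^2}\Big]\le\frac{\|D\|_2}{\sqrt{I_0}}\lesssim\varepsilon^{3/2}.
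\]
For $I\le\varepsilon$ the bracket is at least a constant times $\varepsilon-I$. This follows from its first term if $I\ge I_0$, and from its second otherwise. For $I>\varepsilon$ it is at least $-2Q$. Hence
\begin{equation}
\E|I-\varepsilon|\lesssim g+\varepsilon^{3/2}=o(\varepsilon).\label{conc}
\end{equation}

Finally take $\phi=\phi_0(I/\varepsilon)$, where $0\le\phi_0\le1$ is smooth, equals $1$ on $[0,1/2]$, and vanishes beyond $3/4$. On its support $G\gtrsim\varepsilon$, so
\[
\varepsilon\,\E[I\phi]\lesssim(\E[I\phi])^{1/2}\|D\|_2+g^2\Pr(I\le3\varepsilon/4).
\]
By Eqs.~(\ref{L2}) and (\ref{conc}), $\E[I\phi]=o(g^2/\varepsilon)$. Therefore
\begin{equation}
P_0\coloneqq\Pr(\varepsilon/4\le I\le\varepsilon/2)=o(g^2/\varepsilon^2).\label{rare}
\end{equation}

\emph{Phase diffusion.} Let $\psi=\phi_1(I/\varepsilon)\,x/|x|$, with $\phi_1$ as in Section~\ref{S3}, and let $\lambda=g^2/(4N^2\varepsilon)$. Write the It\^o drift of $\psi$ as $-\lambda\psi+\mathcal R$. We estimate $\mathcal R$ in three regions.

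For $I<\varepsilon/4$ it vanishes.

For $\varepsilon/4\le I\le\varepsilon/2$ we have $|\mathcal R|\lesssim|F(z)|/\sqrt\varepsilon+g^2/\varepsilon$. This region contributes $\lesssim g\sqrt{P_0}+g^2P_0/\varepsilon=o(\lambda)$ to $\E|\mathcal R|$, by Eqs.~(\ref{L2}) and (\ref{rare}).

For $I>\varepsilon/2$ we use $\mathrm{Im}[z^*F(z)]=0$ to obtain
\[
\mathcal R=-\ii\psi\,\frac{\mathrm{Im}[y^*F(z)]}{NI}+\lambda\psi\Big(1-\frac\varepsilon I\Big).
\]
The first term contributes $\lesssim g^2/\sqrt\varepsilon=o(\lambda)$ by Eq.~(\ref{L2}). The second contributes $o(\lambda)$ by Eq.~(\ref{conc}).

Since $|\psi|\le1$, integrating the drift gives, for all $\tau\ge0$,
\[
\left|\E[\psi(\tau)\psi^*(0)]-\ee^{-\lambda\tau}\,\E|\psi|^2\right|\le\E|\mathcal R|/\lambda\to0 .
\]
Equations~(\ref{L2}) and (\ref{conc}) also give $\E|\psi|^2\to1$ and $\|z-\sqrt\varepsilon\,\psi\|_2=o(\sqrt\varepsilon)$. We conclude that
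\begin{equation}
\Gamma(\tau)=\varepsilon\left[\ee^{-\lambda|\tau|}+o(1)\right]\qquad\text{uniformly in }\tau .\label{final}
\end{equation}
The envelope on the time scale $1/\lambda$ is Eq.~(\ref{env1}). Because $\ell a=\varepsilon$ and $\ell/(Na)=\lambda$, Eq.~(\ref{reftail}) gives the same limit, and an envelope, for $\Gamma_{\rm ref}$. This completes the proof of Result 2.

In this regime $s\to0$ and $2\lambda/\Lambda_*\to1$. Equation~(\ref{final}) therefore also shows that Result 1 is sharp: its rate cannot be multiplied by any constant greater than one while keeping a bounded prefactor.

\end{document}
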